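\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}

\title{Strong colorings from approximate oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 MSC.} 03E02, 03E10}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Todorcevic and Zhang: the
pairs of any uncountable cardinal can be colored with $\omega$ colors so that
all colors occur between any two sets of order type $\omega_1$ that are
stationary in the same supremum. The proof needs only Fodor's lemma and the
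countable completeness of the club filter. The same coloring realizes every
finite pattern of colors.
\end{abstract}

\maketitle

\section{Introduction}

The study of strong colorings of $\omega_1$ begins with Sierpi\'nski
\cite{Sie}, who split $[\omega_1]^2$ into two pieces that both meet $[A]^2$ for
every uncountable $A$. Galvin and Shelah \cite{GS} obtained four pieces.
Todorcevic reached infinitely many, first for stationary sets by counting
oscillations (see the account in \cite{TZa}) and then for all uncountable sets
by walking on ordinals \cite{Tod87}. Moore \cite{Moore} replaced the squares
$[A]^2$ by the rectangles
$A\otimes B=\{(\alpha,\beta)\in A\times B:\alpha<\beta\}$. Recently, Todorcevic
and Zhang discovered that the result for stationary sets survives at all larger
cardinals.

The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Todorcevic--Zhang \cite{TZa}]\label{theorem: main}
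Let $\kappa$ be an uncountable cardinal. Some $c:[\kappa]^2\to\omega$ has the
following property: whenever $A,B\subseteq\kappa$ have order type $\omega_1$
and are stationary in $\sup A=\sup B$, we have $c''A\otimes B=\omega$.
\end{theorem}

Thus, however large $\kappa$ is, the homogeneous set of order type $\omega_1$
in the Erd\H{o}s--Rado theorem \cite{ER} cannot in general be chosen closed, or
even stationary, in its supremum.

Here is how our argument differs from the earlier ones. When clubs
$C_\alpha\subseteq\alpha$ and $C_\beta\subseteq\beta$ are made to oscillate, one
has little say over how their initial segments interlace. In \cite{Tod94} these
segments are cut off at a third ordinal. In \cite{TZa}, and in the version for
squares in \cite[Proposition 2.13]{TZb}, they are cut off at an ordinal
$\Delta'$ computed from the two clubs. To locate $\Delta'$, one keeps track of
the order types of the oscillating blocks while reflecting along a chain of
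elementary submodels.

We leave the initial segments in place. Theorem \ref{theorem: main} only
involves clubs of order type $\omega$, so these segments are finite, and their
contribution can be bounded before the number of oscillations is chosen. Hence
the values of the oscillation on $A\otimes B$ form a set with \emph{bounded
gaps}. It remains to compose with a map $\omega\to\omega$ that takes each value
on arbitrarily long intervals. As there are no order types to track, one short
lemma on stationary sets replaces the elementary submodels. The cofinality of
$\kappa$ plays no role. We do not recover the exact computation for longer clubs
in \cite[Proposition 2.3]{TZa}, which the theorem does not require.

Two ideas are borrowed. Producing oscillations by adding blocks to the two sides
in turn is Todorcevic's method; see \cite[Lemma 8.1.2]{Tod07} and the survey
\cite{FV}. Our Lemma \ref{lemma: gap} plays the part of the splitting nodes in
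such arguments. Recoloring the values of an oscillation map is also familiar
\cite{Moore}, and in the setting of construction schemes a partition of $\omega$
into sets containing long intervals has been used to correct an inexact count
\cite[Lemma 3.4.7 and Theorem 3.4.8]{CC}.

Before turning to the proof, we set up notation. Fix an uncountable cardinal
$\kappa$. For each $\alpha\in\kappa\cap\cof(\omega)$, fix a \emph{ladder}
$C_\alpha$, that is, a cofinal subset of $\alpha$ of order type $\omega$. So
$C_\alpha\cap\xi$ is finite for all $\xi<\alpha$.

\begin{definition}
For $\alpha<\beta$ in $\kappa\cap\cof(\omega)$, let
\[
\osc(\alpha,\beta)=\bigl|\{C_\alpha\cap\xi:\xi\in C_\beta\cap\alpha\}\bigr|.
\]
This is the number of pieces into which $C_\alpha$ cuts the finite set
$C_\beta\cap\alpha$.
\end{definition}

We use two standard facts about an ordinal $\lambda$ of uncountable cofinality.
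\begin{itemize}
\item A countable union of non-stationary subsets of $\lambda$ is
non-stationary.
\item (Pressing down.) A regressive function on a stationary subset of $\lambda$
is bounded below $\lambda$ on a stationary set.
\end{itemize}
For the second, let $f$ be the function and let $e:\cf(\lambda)\to\lambda$ be
increasing, continuous and cofinal. Apply Fodor's lemma to
$i\mapsto\min\{j:f(e(i))<e(j)\}$, defined on the limit ordinals $i$ with $e(i)$
in the domain of $f$.

\section{Proof of the main theorem}

Let $\lambda\leq\kappa$ be any ordinal of uncountable cofinality. ``Stationary''
will mean stationary in $\lambda$.

\begin{definition}
For $S\subseteq\lambda\cap\cof(\omega)$ and $\gamma<\delta<\xi<\lambda$, let
\[
S(\gamma,\delta,\xi)=\{\alpha\in S: C_\alpha\text{ meets }[\gamma,\delta)
\text{ and misses }[\delta,\xi)\}.
\]
\end{definition}

\begin{lemma}\label{lemma: gap}
If $S\subseteq\lambda\cap\cof(\omega)$ is stationary and $\gamma<\lambda$, then
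there is $\delta\in(\gamma,\lambda)$ such that $S(\gamma,\delta,\xi)$ is
stationary for every $\xi\in(\delta,\lambda)$.
\end{lemma}

\begin{proof}
Pressing down with $\alpha\mapsto\min(C_\alpha-\gamma)$ on $S-(\gamma+1)$, find
$\delta_0\in(\gamma,\lambda)$ and a stationary $T\subseteq S$ whose ladders all
meet $[\gamma,\delta_0)$. If the lemma fails, we can continue with
$\delta_0<\delta_1<\cdots$ below $\lambda$ so that each
$S(\gamma,\delta_n,\delta_{n+1})$ is non-stationary. Take $\alpha\in T$ above
$\sup_n\delta_n$ and outside all of these sets. Then $C_\alpha$ meets every
$[\delta_n,\delta_{n+1})$, although $C_\alpha\cap\sup_n\delta_n$ is finite. This
is a contradiction.
\end{proof}

\begin{proposition}\label{prop: gaps}
Suppose that $A,B\subseteq\lambda\cap\cof(\omega)$ are stationary. Then there is
$k\in\omega$ such that for every integer $n\geq1$, some
$(\alpha,\beta)\in A\otimes B$ satisfies
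\[
n\leq\osc(\alpha,\beta)\leq n+k.
\]
\end{proposition}

\begin{proof}
Let $\gamma_0=0$. We choose $S_0,\gamma_1,S_1,\gamma_2,\dots$ in this order. The
ordinal $\gamma_{i+1}$ is always the one given by Lemma \ref{lemma: gap} for
$S_i$ and $\gamma_i$, and the stationary sets $S_i$ are as follows:
\begin{itemize}
\item $S_0=A$;
\item $S_1=\{\beta\in B:|C_\beta\cap\gamma_1|=k\}$, where $k\in\omega$ is chosen
to make this set stationary, which is possible since $C_\beta\cap\gamma_1$ is
finite for $\beta>\gamma_1$;
\item $S_{i+2}=S_i(\gamma_i,\gamma_{i+1},\gamma_{i+2})$, which is stationary by
the choice of $\gamma_{i+1}$.
\end{itemize}

Given $n\geq1$, pick $\alpha\in S_{2n}$ above $\gamma_{2n}$. The set
$S_{2n-1}(\gamma_{2n-1},\gamma_{2n},\alpha)$ is stationary by the choice of
$\gamma_{2n}$, so it contains some $\beta>\alpha$. Write
$I_i=[\gamma_i,\gamma_{i+1})$. Since $S_{i+2}\subseteq S_i$ for all $i$, we have
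$(\alpha,\beta)\in A\otimes B$, and
\begin{enumerate}
\item $C_\alpha$ meets $I_i$ for even $i<2n$ and misses $I_i$ for odd $i<2n$;
\item $C_\beta$ meets $I_i$ for odd $i<2n$, misses $I_i$ for even $i$ with
$0<i<2n$, and misses $[\gamma_{2n},\alpha)$.
\end{enumerate}
By (2), $C_\beta\cap\alpha$ consists of its $k$ points below $\gamma_1$ and the
$n$ non-empty blocks $C_\beta\cap I_i$, for odd $i<2n$. By (1), the map
$\xi\mapsto C_\alpha\cap\xi$ is constant on each block and takes different values
on different blocks. The remaining $k$ points add at most $k$ values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Let $h:\omega\to\omega$ take each value on arbitrarily long intervals, as does
the sequence
\[
0,\quad 0,0,1,1,\quad 0,0,0,1,1,1,2,2,2,\quad\dots.
\]
For $\alpha<\beta<\kappa$, put
\[
c(\alpha,\beta)=h(\osc(\alpha,\beta))
\]
if both ordinals have cofinality $\omega$, and $c(\alpha,\beta)=0$ otherwise.

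Let $A,B$ be as in the theorem, with supremum $\lambda$. As $A$ has order type
$\omega_1$, we have $\cf(\lambda)=\omega_1$, and the limit points of $A$ below
$\lambda$ form a club of ordinals of cofinality $\omega$. So Proposition
\ref{prop: gaps} applies to $A\cap\cof(\omega)$ and $B\cap\cof(\omega)$ and gives
some $k$. For any color $m$, choose $n\geq1$ such that $h$ is constantly $m$ on
$[n,n+k]$. The pair $(\alpha,\beta)\in A\otimes B$ provided for this $n$ has
$c(\alpha,\beta)=m$.
\end{proof}

\section{A consequence regarding finite patterns}

The proof of Theorem \ref{theorem: main} is complete. Because $c$ tolerates
bounded errors, it can also be prescribed on several pairs at once.

\begin{proposition}\label{prop: patterns}
Suppose that $\lambda\leq\kappa$ has uncountable cofinality, $2\leq m<\omega$,
and $A_0,\dots,A_{m-1}\subseteq\lambda\cap\cof(\omega)$ are stationary in
$\lambda$. Then for every $p:[m]^2\to\omega$, there are
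$\alpha_0<\dots<\alpha_{m-1}$ such that $\alpha_i\in A_i$ for all $i<m$ and
$c(\alpha_i,\alpha_j)=p(i,j)$ for all $i<j<m$.
\end{proposition}

\begin{proof}
Call $S\subseteq\lambda\cap\cof(\omega)$ \emph{free at} $\gamma<\lambda$ if for
each $\xi\in(\gamma,\lambda)$, there are stationarily many $\alpha\in S$ whose
ladders miss $[\gamma,\xi)$. In that case, for any $\delta\in(\gamma,\lambda)$,
the set $\{\alpha\in S:C_\alpha\text{ misses }[\gamma,\delta)\}$ is free at
$\delta$, and hence so is $S$.

By Lemma \ref{lemma: gap}, all the $A_i$ are free at some $\gamma_0$. For each
$i$, the set $\{\alpha\in A_i:|C_\alpha\cap\gamma_0|\leq k\}$ is free at
$\gamma_0$ for some $k\in\omega$. Indeed, if $\xi_k$ witnessed failure for each
$k$, then $\sup_k\xi_k$ would witness failure for $A_i$. Taking the largest of
these finitely many $k$ and shrinking, we may assume that
$|C_\alpha\cap\gamma_0|\leq k$ for all $\alpha\in\bigcup_iA_i$.

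For $i<j<m$, choose $n_{ij}\geq1$ such that $h$ is constantly $p(i,j)$ on
$[n_{ij},n_{ij}+k+m^2]$, and let $u_{ij}$ be the word $ijij\cdots ij$ of length
$2n_{ij}$. Concatenate these words in any order to get
$\langle w_t:t<l\rangle$. For $t=0,\dots,l-1$ in turn, let $\gamma_{t+1}$ be given
by Lemma \ref{lemma: gap} for $A_{w_t}$ and $\gamma_t$. Then shrink $A_{w_t}$ to
those members whose ladders meet $I_t=[\gamma_t,\gamma_{t+1})$, and every other
$A_i$ to those members whose ladders miss $I_t$. After this step all the sets are
free at $\gamma_{t+1}$. At the end we can therefore pick
$\gamma_l<\alpha_0<\dots<\alpha_{m-1}$ with $\alpha_j\in A_j$, such that
$C_{\alpha_j}$ misses $[\gamma_l,\alpha_{j-1})$ whenever $j\geq1$.

Fix $i<j$. We count the values of $\xi\mapsto C_{\alpha_i}\cap\xi$ on
$C_{\alpha_j}\cap\alpha_i=C_{\alpha_j}\cap\gamma_l$. Each word $u_{i'j'}$
corresponds to an interval, the union of the $I_t$ over its positions $t$. The
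interval of $u_{ij}$ yields exactly $n_{ij}$ values, as in Proposition
\ref{prop: gaps}. The interval of any other word is missed by $C_{\alpha_i}$ or
by $C_{\alpha_j}$, so it yields at most one. The points below $\gamma_0$ yield at
most $k$. Thus $n_{ij}\leq\osc(\alpha_i,\alpha_j)\leq n_{ij}+k+m^2$, and
$c(\alpha_i,\alpha_j)=p(i,j)$.
\end{proof}

\section{Open questions}

By \cite[Proposition 3.3]{TZa}, it is consistent relative to large cardinals that
Theorem \ref{theorem: main} fails with $\omega_1$ colors. The corresponding
problem for closed sets is not touched by our argument, which only counts finite
sets.

\begin{question}[Todorcevic--Zhang \cite{TZa}]
Can the pairs of every uncountable cardinal be colored with $\omega_1$ colors so
that all of them occur on each set of order type $\omega_1$ that is closed in its
supremum?
\end{question}

\end{document}
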